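\documentclass[aps,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\kil}{\mathfrak k}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\uone}{\mathfrak u(1)}
\newcommand{\R}{\mathbb R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cL}{{\cal L}}
\newcommand{\vol}{\,{\rm vol}}

\begin{document}

\title{Uniqueness of the generalizations of three-dimensional Yang-Mills theory on arbitrary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonlinear gauge theories that reduce to abelian Yang-Mills theory on a three-dimensional spacetime are classified without assuming Lorentz or translation invariance. For smooth Lagrangians $L(x,A,dA)$ with a compact gauge algebra $\g$, an explicit family containing Anco's theories is shown to be exhaustive if and only if $\g$ has no nontrivial action on the spacetime by Killing vectors. This result is nonperturbative. When $\g$ has no $\uone$ or $\su$ ideal, uniqueness extends on every spacetime to formal Lagrangians with any number of derivatives: each is locally equivalent to Yang-Mills theory plus gauge invariant terms. This condition on $\g$ is sharp.
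\end{abstract}

\maketitle

\section{Introduction}

Gauge invariance strongly restricts the interactions of vector fields, but in three dimensions it allows more than the Yang-Mills coupling. Anco \cite{Anco95,Anco97} combined that coupling with one of Freedman-Townsend type \cite{FT}, built from an auxiliary Lie bracket, and obtained nonpolynomial gauge theories on any three-dimensional spacetime. He determined the auxiliary bracket for $SU(2)$ and gave examples for the other simple groups. He also stated that these theories are the only outcome of an order-by-order construction using the minimum number of derivatives (the method is described in Ref.~\cite{Anco04}).

The structure of such theories is now well understood. They become polynomial after an auxiliary field is introduced \cite{FT,HK}. Arvanitakis and Kanakaris \cite{AK} described Lagrangians of this polynomial type, including the ``third way'' theory \cite{AST}, by Manin pairs, and showed that twists act on them as field redefinitions.

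Less is known about uniqueness. The classical results for the Yang-Mills coupling \cite{Wald,BHT} are perturbative and concern Poincar\'e invariant interactions. Barnich, Brandt and Henneaux \cite{BBH} analyzed the vertices with any number of derivatives to first order in the coupling. Without Poincar\'e invariance there are infinitely many vertices that deform the gauge symmetry, because the free theory has infinitely many conserved currents. Brandt \cite{Brandt01} completed those coming from Killing vectors to full gauge theories, and left open what happens to the others.

This paper determines when uniqueness holds in three dimensions if no spacetime symmetry is imposed. Sec.~\ref{class} treats all smooth Lagrangians $L(x,A,dA)$. Theorem~\ref{T1} gives an explicit list, and shows that the list is complete precisely for those spacetimes and compact gauge algebras for which Brandt's construction is unavailable. Sec.~\ref{ext} removes the restriction on derivatives, for formal power series, and Theorem~\ref{T2} identifies the gauge algebras for which Yang-Mills theory is then unique on every spacetime. Remaining questions are discussed in Sec.~\ref{disc}. Two appendices contain the Lie-algebraic and cohomological parts of the proofs.

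\section{Classification of gauge theories}\label{class}

\subsection{Formulation}

Let $M$ be a connected oriented three-manifold with a Lorentzian metric $g$, and let $\kil$ be its Lie algebra of Killing vectors. Products of forms are exterior products, with $\alpha\,{*\beta}=g(\alpha,\beta)\vol$ and $**=-1$. Latin indices run from $1$ to $n$ and refer to an orthonormal basis $e_a$ for the Euclidean product $(\ ,\ )$ on $\R^n$. The symbol $O(k)$ denotes terms of order at least $k$ in the fields.

By a {\it gauge theory} of 1-forms $A^a$ we mean a smooth Lagrangian 3-form
\begin{equation}
L(x,A,dA)=\tfrac12\, dA^a\,{*dA^a}+O(3)
\end{equation}
whose action is invariant, for arbitrary functions $\xi^a$, under transformations
\begin{equation}\label{gauge}
\delta A^a_\mu=U^{a\nu}_{\mu b}\,\partial_\nu\xi^b+Q^a_{\mu b}\,\xi^b
\end{equation}
that reduce to $\delta A=d\xi$ at $A\equiv0$. Here $U$ and $Q$ are any smooth functions of $x$, $A$ and finitely many derivatives of $A$. The overall sign of $L$ is immaterial. Everything is considered on a neighborhood of the zero field, which we shrink when necessary.

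We will find that the term of $L$ quadratic in $A$ and linear in $dA$ is always $\frac12C_{abc}A^aA^b\,{*dA^c}$, where $[e_a,e_b]=C_{abc}e_c$ is a constant Lie bracket. This bracket defines the {\it gauge algebra}. A Lie algebra is called compact if it is the Lie algebra of a compact group.

We call a theory {\it standard} if it results from eliminating auxiliary 1-forms $K^a$ from
\begin{equation}\label{standard}
\cL=K^a\big(d\hat A^a+\tfrac12C_{abc}\hat A^b\hat A^c\big)+\tfrac12b_{abc}\hat A^aK^bK^c+W(x,K),\qquad \hat A=A+rK,
\end{equation}
with the following data:
\begin{enumerate}
\item[(i)] totally antisymmetric structure constants $C_{abc}$ of a Lie algebra $\g$ with center $\z$;
\item[(ii)] any Lie bracket $[e_b,e_c]_\z=b_{abc}e_a$ on $\z$, extended by zero to $\g$;
\item[(iii)] any constant skew matrix $r$;
\item[(iv)] any smooth $W=\frac12K^a\,{*K^a}+O(3)$ invariant under the adjoint action on $K$.
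\end{enumerate}
The term $K^ad(rK)^a=-\frac12d(r_{ab}K^aK^b)$ in Eq.~\eqref{standard} is exact and is dropped, so the equation for $K$ is algebraic.

\begin{theorem}\label{T1}
Standard theories are gauge theories. Given a compact Lie algebra $\g$, every gauge theory on $M$ with gauge algebra $\g$ is standard if and only if every homomorphism $\g\to\kil$ is zero.
\end{theorem}

The condition holds on every spacetime if $\g$ has no $\uone$ or $\su$ ideal. It holds for all semisimple $\g$ on Minkowski and anti-de Sitter space, and for all $\g$ on spacetimes without Killing vectors.

The proof isolates one quantity, a matrix $\sigma$ of vector fields in the cubic vertex. We show that $\sigma$ vanishes under the stated condition, and that its vanishing forces the full nonlinear theory to be standard.

\subsection{Determining equations}

Define $K^a$ by $\delta L=K^a\,\delta(dA^a)$ at fixed $A$. Since $K={*dA}+O(2)$, we can solve for $dA$ and put
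\begin{equation}
H(x,A,K)=L-K^adA^a=\tfrac12K^a\,{*K^a}+O(3),\qquad \delta H=\delta A^aP_a+\delta K^a\Pi_a .
\end{equation}
Then $L$ results from eliminating $K$ from $\cL=K^adA^a+H$, whose field equations are
\begin{equation}\label{eom}
dA^a+\Pi_a=0,\qquad dK^a+P_a=0 .
\end{equation}

\begin{lemma}\label{noether}
There are smooth functions $s_{ai}$ and 1-forms $\alpha_{ai},\beta_{ai}$, depending only on $(x,A,K)$, such that for independent fields $A$ and $K$
\begin{equation}\label{N}
dP_a+s_{ai}\,d\Pi_i=(dA^i+\Pi_i)\,\alpha_{ai}+(dK^i+P_i)\,\beta_{ai}.
\end{equation}
\end{lemma}

\begin{proof}
Let $E^\mu_a$ be the components of the Euler-Lagrange expression $dK^a+P_a$ of $L$. Gauge invariance gives $\partial_\nu(U^{a\nu}_{\mu b}E^\mu_a)=Q^a_{\mu b}E^\mu_a$.

The trace-free part of $\partial_\nu E^\mu_a$ is an affine function of the third derivatives of $A$, and near the zero field this function is onto. It is enough to check this for Maxwell theory with a constant metric. There, a closed 2-form linear in $x$ equals $dK$ with $K$ quadratic. Adding a gradient arranges $d{*K}=0$, and then $K={*dA}$ with $A$ cubic.

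Take a small 2-jet of $A$ with $E=0$, and choose small third derivatives such that $\partial_\nu E^\mu_a=\delta^\mu_\nu f_a$. The identity above gives $U^{a\mu}_{\mu b}f_a=0$. Hence $f=0$, that is, $dP=0$.

The 2-jets of $A$ produce all small 1-jets of $(A,K)$ with $dA+\Pi=0$ and $d\Pi=0$. Now fix $(x,A,K)$ and consider the affine space of first derivatives solving Eq.~\eqref{eom}. On this space $dP$ and $d\Pi$ are affine functions, $d\Pi$ is onto, and $dP$ vanishes wherever $d\Pi$ does. So $dP_a+s_{ai}d\Pi_i$ vanishes on it for a unique $s$. This gives Eq.~\eqref{N}, with coefficients that are unique and smooth.
\end{proof}

Equation~\eqref{N} says that $\cL$ has the gauge symmetry
\begin{equation}\label{gauge1}
\delta_\xi A^i=d\xi^i+\xi^a\beta_{ai},\qquad \delta_\xi K^i=d(\xi^as_{ai})+\xi^a\alpha_{ai}.
\end{equation}
Its terms with and without derivatives of the fields give, respectively,
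\begin{align}
\delta P_a+s_{ai}\,\delta\Pi_i&=\delta A^i\alpha_{ai}+\delta K^i\beta_{ai},\label{I}\\
d_xP_a+s_{ai}\,d_x\Pi_i&=\Pi_i\,\alpha_{ai}+P_i\,\beta_{ai}.\label{II}
\end{align}
Here $\delta A,\delta K$ are arbitrary, and $d_x$ holds the coordinate components of the fields fixed. By Eq.~\eqref{I}, $s,\alpha,\beta$ vanish at the zero field.

For a covector $p$ and $u=(u_A,u_K)\in\R^n\oplus\R^n$, write $pu$ for the corresponding variation of $(A,K)$. Primes denote derivatives with respect to $(A,K)$, and we regard $H$ as a scalar by dividing by the volume form. Taking the variation $pu$ in Eq.~\eqref{I} and multiplying by $p$, we obtain
\begin{equation}\label{ker}
H''(p\zeta_a,pu)=0,\qquad \zeta_a=(e_a,s_a),\quad s_a=s_{ai}e_i .
\end{equation}
At the zero field, $H''(pw,pu)=|p|^2(w_K,u_K)$.

We also need the following fact. Suppose a 2-form $Z(A,K)$ satisfies $p\,Z'(pu)=0$ for all $p,u$. Then $Z$ is an {\it exterior polynomial}, meaning a sum of exterior products of the fields with field-independent forms. Indeed, each derivative of the dual vector $Z^\mu$ is antisymmetric in $\mu$ and any one of its other spacetime indices. It is therefore totally antisymmetric in those indices, and the third derivatives vanish.

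\subsection{Cubic terms}

Differentiate Eq.~\eqref{ker} along $pw$ at the zero field. Since $H'''$ is symmetric, $(s_a'(pw),u_K)$ is symmetric in $u$ and $w$. Therefore
\begin{equation}
s_{ai}=\sigma^\mu_{aij}(x)K^j_\mu+O(2),\qquad \sigma_{aij}=\sigma_{aji},
\end{equation}
for some vector fields $\sigma_{aij}$. Put
\begin{equation}
T_a=-\sigma^\mu_{aij}\big(K^i_\mu\,{*K^j}-\tfrac12\iota_\mu(K^i\,{*K^j})\big),
\end{equation}
so that $\delta T_a+\sigma^\mu_{aij}K^j_\mu\,{*\delta K^i}=-\delta K^i\sigma^\mu_{aij}\,\iota_\mu{*K^j}$. The linear terms of Eq.~\eqref{I} now show that the quadratic part of $P_a-T_a$ is an exterior polynomial. Integrating in $A$, we find that the cubic terms of $H$ containing $A$ are
\begin{equation}\label{H3}
A^aT_a+\tfrac16D_{abc}A^aA^bA^c+\tfrac12C_{abc}A^aA^bK^c+\tfrac12B_{abc}A^aK^bK^c ,
\end{equation}
where $D,C,B$ are functions of $x$ with the evident antisymmetries. To first order,
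\begin{equation}\label{ab}
\alpha_{ai}=D_{aic}A^c+C_{aic}K^c,\qquad
\beta_{ai}=-C_{abi}A^b+B_{aic}K^c-\sigma^\mu_{aij}\,\iota_\mu{*K^j}.
\end{equation}

Next take the quadratic terms of Eq.~\eqref{II} at the origin of normal coordinates. The part antisymmetric in the spacetime indices of the two fields gives $dD=dC=dB=0$. The symmetric part reads
\[
-\nabla_\nu\sigma_{aij\,\mu}\big(K^{i\mu}K^{j\nu}-\tfrac12g^{\mu\nu}K^i\!\cdot K^j\big)=D_{aij}K^i\!\cdot A^j+C_{aij}K^i\!\cdot K^j .
\]
Hence $B$ and $C$ are constant, $D=0$, and
\begin{equation}\label{homothety}
\nabla^{(\mu}\sigma_{aij}^{\nu)}=2C_{a(ij)}\,g^{\mu\nu}.
\end{equation}
So each $\sigma_{aij}$ is a homothetic vector field.

\subsection{Constant gauge transformations}\label{const}

The free field equations are $dK=0$ and $dA+{*K}=0$. Locally their solutions have $K=d\phi$, where $\phi$ is any $\R^n$-valued solution of $\Box\phi=0$. By solving a Cauchy problem, any jet satisfying the wave equation and its derivatives is realized by a local solution.

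\begin{lemma}\label{support}
Let $X_\eta$ be a symmetry of $\cL$ that is local and linear in arbitrary functions $\eta$ and has no field-independent term. Then the $K$ component of its linear part vanishes on free solutions.
\end{lemma}

\begin{proof}
The linear part is a symmetry of the free action, so it maps free solutions to free solutions. By locality we may assume that $\eta$ has compact support in a small globally hyperbolic neighborhood. The $K$ component is then a compactly supported solution of $dK=d{*K}=0$, so it is zero.
\end{proof}

To first order in the fields, the symmetry \eqref{gauge1} has the form
\begin{equation}\label{first}
\delta_\xi A^i=d\xi^i-\xi^aC_{abi}A^b+\xi^a\bar\beta_{ai}(K),\qquad
\delta_\xi K^i=d\big(\xi^a\bar s_{ai}(K)\big)+\xi^aC_{aic}K^c,
\end{equation}
with $\bar s_a(K)=\sigma_a^\mu K_\mu$. For later use, the next lemma allows $\bar s$ and $\bar\beta$ to be any linear differential operators.

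\begin{lemma}\label{rep}
Put $\Delta_a\phi=\bar s_a(d\phi)+t_a\phi$, where $(t_a)_{ic}=C_{aic}$. The operators $\Delta_a$ map solutions of $\Box\phi=0$ to solutions, and on solutions
\begin{equation}\label{comm}
[\Delta_a,\Delta_b]+C_{abc}\Delta_c=0 .
\end{equation}
In particular $C$ is a Lie bracket.
\end{lemma}

\begin{proof}
The linear part of $\delta_{e_a}$ is a symmetry of the free theory sending $d\phi$ to $d\Delta_a\phi$, which proves the first claim. It sends $(d\eta,0)$ to $(-d[e_a,\eta],0)$. Therefore
\begin{equation}\label{X}
X_\eta=[\delta_{e_a},\delta_\eta]-\delta_{[e_a,\eta]},
\end{equation}
with the bracket of vector fields on field space, has no field-independent term. Lemma~\ref{support} with $\eta=e_b$ shows that the left side of Eq.~\eqref{comm} maps every local solution to a constant. By cutting off its Cauchy data, we can keep a solution unchanged near a given point and make it vanish near another. So the constant is zero. For constant $\phi$, Eq.~\eqref{comm} is the Jacobi identity.
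\end{proof}

Write $\sigma_\xi=\xi^a\sigma_a$. In App.~\ref{appA} we deduce the following from Eqs.~\eqref{homothety} and \eqref{comm}.

\begin{lemma}\label{orbit}
Let $\s$ be a compact simple ideal of the gauge algebra, and suppose $\sigma_\xi\ne0$ for some $\xi\in\s$. Then $\s\cong\su$, and $\kil$ contains a copy of $\su$.
\end{lemma}

Suppose now that the gauge algebra $\g$ is compact and has no nonzero homomorphism to $\kil$. Lemma~\ref{orbit} gives $\sigma_\xi=0$ for $\xi\in[\g,\g]$. If the center is nonzero then $\kil=0$, while for central $\xi$ the entries of $\sigma_\xi$ are Killing vectors by Eq.~\eqref{homothety}. Thus $\sigma=0$, and Eq.~\eqref{homothety} shows that $C$ is totally antisymmetric.

\subsection{Solution of the determining equations}

\begin{lemma}\label{rigid}
If $\sigma=0$, then $s=0$ on a neighborhood of the zero field.
\end{lemma}

\begin{proof}
Fix $a$, and put $S=s_a''$ and $G_p=H''''(p\zeta_a,\cdot,\cdot,\cdot)$. Differentiating Eq.~\eqref{ker} in two arbitrary directions $Y,Z$ gives
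\begin{equation}\label{prolong}
G_p(pu,Y,Z)+H''\big(p\,(0,S(Y,Z)),pu\big)=\text{terms linear in }s_a' .
\end{equation}
Regard the left side as a linear map of the pair $(G,S)$, where $G_p$ is symmetric trilinear and depends linearly on $p$, and $S$ is symmetric bilinear. We claim that at the zero field this map is injective. Its kernel is given by
\[
G_p(pu,Y,Z)=-|p|^2\big(S(Y,Z),u_K\big).
\]
Taking $Y=pw$, and using the symmetry of $S$, we see that $(S(pw,qz),u_K)$ is totally symmetric in $u,w,z$.

For fixed $u$, the same equation says that $k\mapsto G_{(\cdot)}(ku,ku,ku)$ is a conformal Killing vector of flat three-dimensional space. It is homogeneous cubic, so it vanishes by Liouville's theorem. Thus $(S(ku,ku),u_K)=0$, and polarization gives $S=0$. Then $G$ is alternating in its four covector arguments, so $G=0$. This proves the claim.

Injectivity persists near the zero field, so there Eq.~\eqref{prolong} gives $|s_a''|\le{\rm const}\,|s_a'|$. Since $s_a$ and $s_a'$ vanish at the zero field, Gronwall's inequality along rays gives $s_a=0$.
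\end{proof}

With $s=0$, Eq.~\eqref{I} says that $P_a$ is an exterior polynomial, so it equals its quadratic part. Consequently Eq.~\eqref{ab} is exact, and
\begin{equation}\label{Hfinal}
H=\tfrac12C_{abc}A^aA^bK^c+\tfrac12B_{abc}A^aK^bK^c+W_0(x,K).
\end{equation}
Let $B_\xi$ be the skew matrix $\xi^aB_{abc}$. The gauge symmetry is
\begin{equation}\label{gaugefinal}
\delta A=d\xi+[A,\xi]+B_\xi K,\qquad \delta K=[K,\xi],
\end{equation}
and the remaining equation \eqref{II} says that $H$ is invariant under it for constant $\xi$. The terms of type $AAK$ give the Jacobi identity for $C$. Those of type $AKK$ give
\begin{equation}\label{cocycle}
B_{[\xi,\eta]}=[\ad\xi,B_\eta]-[\ad\eta,B_\xi],
\end{equation}
which is the algebraic condition of Ref.~\cite{Anco97}.

Thus $B$ is a 1-cocycle of $\g$ with values in $\mathfrak{so}(\g)$. For a compact Lie algebra and an orthogonal module $V$ one has $H^1(\g,V)=\z^*\otimes V^\g$, and here $\mathfrak{so}(\g)^\g=\mathfrak{so}(\z)$. Hence
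\begin{equation}\label{twist}
B_\xi=[r,\ad\xi]+b_\xi,\qquad r\in\mathfrak{so}(\g),\quad b\in\z^*\otimes\mathfrak{so}(\z).
\end{equation}
The substitution $\hat A=A+rK$, which is the twist of Ref.~\cite{AK}, now puts $\cL$ in the form \eqref{standard}, with $W-W_0$ a cubic exterior polynomial in $K$. The symmetry becomes $\delta\hat A=d\xi+[\hat A,\xi]+b_\xi K$. Invariance of $H$ reduces to
\[
\tfrac12b_{abc}(b_\xi K)^aK^bK^c+W'([K,\xi])=0 .
\]
For $\xi\in\z$ this is the Jacobi identity for $b$, and for $\xi\in[\g,\g]$ it is the invariance of $W$. So the theory is standard. Read in reverse, the calculation shows that every standard theory has the gauge symmetry \eqref{gaugefinal}.

It remains to show that the condition in Theorem~\ref{T1} is necessary. Choose an invariant inner product on $\g$. A nonzero homomorphism $\g\to\kil$ provides, after a change of sign, Killing vectors with $[v_a,v_b]=-C_{abc}v_c$. Following Brandt \cite{Brandt01}, put
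\begin{equation}\label{brandt}
\hat g=g_{\mu\nu}(dx^\mu+v^\mu_aA^a)\otimes(dx^\nu+v^\nu_bA^b),\qquad L=\tfrac12F^a*_{\hat g}F^a,
\end{equation}
where $F^a=dA^a+\frac12C_{abc}A^bA^c$. Let $\varepsilon=\xi^av_a$ and $\delta A=d\xi+[A,\xi]+\pounds_\varepsilon A$. The Killing equation gives $\delta\hat g=\pounds_\varepsilon\hat g$, so $L$ is a gauge theory with gauge algebra $\g$.

Apply Lemma~\ref{support} to the difference of two choices of $\delta_\xi$. It shows that the linearized action of constant $\xi$ on $K$ depends only on $L$. This action is algebraic in a standard theory, whereas for the theory \eqref{brandt} it contains the Lie derivative along $\xi^av_a$. So the theory \eqref{brandt} is not standard, and Theorem~\ref{T1} is proved.

\subsection{Features}

By Eq.~\eqref{homothety}, the gauge algebra is automatically compact if every homothetic vector of $M$ is Killing. In particular, if $M$ has no nonzero homothetic vector, then all gauge theories on $M$ are standard.

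The theories of Ref.~\cite{Anco97} are given, up to normalization of $B$, by Eq.~\eqref{Hfinal} with $W_0=\frac12K^a\,{*K^a}$. This choice makes $L$ quadratic in $dA$, and setting $A=0$ shows that no other choice does. Invariance of $H$ then amounts to Eq.~\eqref{cocycle} and the Jacobi identity for $B$, which are the axioms of a Lie bialgebra.

\begin{corollary}
If $\g$ is compact and has no nonzero homomorphism to $\kil$, the gauge theories with gauge algebra $\g$ that are quadratic in $dA$ are exactly Anco's theories, for all Lie bialgebra structures on $\g$.
\end{corollary}

For compact simple $\g$ these structures are known \cite{LS}. They are $B_\xi=[r,\ad\xi]$ with $r=\lambda J+r_0$. Here $\lambda$ is real and $r_0$ is any skew map of a Cartan subalgebra. The map $J$ vanishes on that subalgebra and equals $\pm i$ on the positive and negative root spaces. A check on root spaces gives $[rX,rY]-r[rX,Y]-r[X,rY]=\lambda^2[X,Y]$. Therefore
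\begin{equation}
W=W_0-\tfrac12C_{abc}(rK)^a(rK)^bK^c=\tfrac12K^a\,{*K^a}-\tfrac16\lambda^2C_{abc}K^aK^bK^c .
\end{equation}
For $\lambda\neq0$, which includes Anco's $SU(2)$ theory, this is the imaginary third way theory of Ref.~\cite{AK}. His examples built from commuting vectors have $\lambda=0$, so they are ordinary Yang-Mills theory in the variable $\hat A$. These identifications already follow from Refs.~\cite{AK,LS}. Theorem~\ref{T1} adds that nothing else occurs.

\section{Extension to higher derivatives}\label{ext}

We now take $M$ to be a coordinate ball with any Lorentzian metric. A {\it local} expression is a polynomial in the fields and finitely many of their derivatives, with coefficients smooth in $x$. A {\it formal gauge theory} is a series of local 3-forms, homogeneous of increasing degree,
\begin{equation}
\cL=K^adA^a+\tfrac12K^a\,{*K^a}+\cL_3+\cL_4+\cdots,
\end{equation}
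with a gauge symmetry $\delta_\xi(A,K)=(d\xi,0)+O(1)$ given by a similar series. Neither series has a bound on the number of derivatives of the fields or of $\xi$. A Lagrangian for $A$ alone is put in this form by adding $\frac12(K^a-{*dA^a})\,{*(K^a-{*dA^a})}$.

Two theories are {\it equivalent} if, up to exact terms, they are related by a twist $A\to A+rK$ and by substitutions $(A,K)\to(A,K)+O(2)$ with local terms. We write $\approx$ for equality modulo the free field equations and their derivatives. A term $V_k\approx d(\cdots)$ of degree $k\geq3$ can be removed by a substitution of degree $k-1$, at the cost of changing higher terms.

By Lemma~\ref{vertex} of App.~\ref{appB}, every formal gauge theory is equivalent to one with
\begin{equation}\label{L3}
\cL_3=\tfrac12C_{abc}A^aA^bK^c+A^a\omega_a+\omega_0,
\end{equation}
where $C$ is constant and the forms $\omega$ depend only on $x$, $K$ and derivatives of $K$. As before, $C$ defines the gauge algebra.

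\begin{theorem}\label{T2}
Let $\g$ be a compact Lie algebra with no $\uone$ or $\su$ ideal. For any metric, every formal gauge theory with gauge algebra $\g$ is equivalent to
\begin{equation}\label{YM}
\cL=K^aF^a+W(x,K,DK,D^2K,\dots),\qquad W=\tfrac12K^a\,{*K^a}+O(3),
\end{equation}
where $D_\mu=\partial_\mu+\ad A_\mu$ and $W$ is invariant under the adjoint action. If the metric has no nonzero trace-free conformal Killing tensor of positive rank, $\su$ ideals may be allowed. On a ball in $\R\times S^2$, the conclusion fails for every compact $\g$ having a $\uone$ or $\su$ ideal.
\end{theorem}

We will use the following standard consequence of gauge invariance.

\medskip\noindent
(R) {\it If a series is a combination of the full field equations and their derivatives, its lowest term is $\approx0$.}
\medskip

\noindent
To see this, recall that the only linear relations among the derivatives of the free equations come from $d(dK)=0$. A maximal independent set $y^\alpha$ of these derivatives is part of a coordinate system on jet space. The corresponding derivatives $y^\alpha+O(2)$ of the full equations are then part of a formal coordinate system. The Noether identities express all remaining derivatives of the full equations through these, degree by degree. So the lowest term of any combination lies in the ideal of the $y^\alpha$.

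\subsection{Action of the gauge algebra}

Gauge invariance of Eq.~\eqref{L3} requires $d(C_{abc}A^bK^c+\omega_a)\approx0$. After integrating by parts and changing $\omega_a$ by a form $\approx0$, we have identically in $K$
\begin{equation}\label{domega}
d\omega_a=C_{abc}\,{*K^b}K^c+\bar\beta_{ai}(K)\,dK^i-\bar s_{ai}(K)\,d{*K^i},
\end{equation}
with linear differential operators $\bar\beta,\bar s$. The transformation \eqref{first} then preserves the action up to $O(3)$. By (R), the lowest remaining term can be cancelled by a correction of degree at least two, and iteration gives an exact gauge symmetry. So Lemma~\ref{rep} applies.

Putting $K=d\phi$ in Eq.~\eqref{domega} gives, for arbitrary $\phi$,
\[
d\big(\omega_a-C_{abc}\phi^c\,{*d\phi^b}\big)=-(\Delta_a\phi,\Box\phi)\vol .
\]
Hence $\Box\Delta_\xi$ is formally skew-adjoint for every constant $\xi$. If the principal symbol of $\Delta_\xi$ vanishes on all null covectors, it is $|p|^2$ times the symbol of a skew-adjoint operator. Subtracting such terms repeatedly, we obtain
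\begin{equation}\label{reduced}
\Delta_\xi=\tilde\Delta_\xi+R_\xi\Box ,
\end{equation}
with $R_\xi$ skew-adjoint. Here either $\tilde\Delta_\xi=0$, or its principal symbol evaluated at $ip$ is anti-Hermitian and is nonzero for some null $p$.

\begin{lemma}\label{growth}
Under either hypothesis of Theorem~\ref{T2}, all $\tilde\Delta_\xi$ have order zero.
\end{lemma}

\begin{proof}
Let $\cal S$ be the algebra of complex matrix differential operators preserving the local solutions of $\Box\phi=0$, modulo those annihilating them. The entries of the principal symbol of such an operator, restricted to the null cone, define trace-free conformal Killing tensors \cite{Eastwood}. This settles the case in which there are none of positive rank. In general, those of rank $j$ form a space of dimension at most $\binom{2j+3}{3}$, the value in flat space \cite{BCEG}. So the elements of $\cal S$ of order at most $N$ form a space of dimension at most ${\rm const}\,N^4$.

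Let $\s\not\cong\su$ be a simple ideal of $\g$. By Lemma~\ref{rep}, $-\Delta$ defines a homomorphism $U(\s_{\mathbb C})\to\cal S$, with kernel $I$. We use its associated variety \cite{BK}, the zero set $\cal V\subset\s_{\mathbb C}^*$ of the graded ideal ${\rm gr}\,I$. This is an invariant cone, and the growth bound gives $\dim{\cal V}\le4$.

Nonzero coadjoint orbits of $\s_{\mathbb C}$ have dimension at least four. If a homogeneous invariant polynomial of positive degree were nonzero at a point of $\cal V$, the multiples of its orbit would fill out a set of dimension at least five. So all such polynomials vanish on $\cal V$, and are nilpotent modulo ${\rm gr}\,I$. The invariants are finitely generated. Complete reducibility then shows that the $\s$-invariant part of $U(\s_{\mathbb C})/I$ is finite-dimensional. In particular, the image of the quadratic Casimir satisfies a polynomial equation.

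Suppose that the largest order of the $\tilde\Delta_\xi$, over a basis of $\s$ orthonormal for an invariant inner product, is $k>0$. The Casimir $\sum\tilde\Delta_\xi^2$ has a symbol of order $2k$ that is a sum of squares of anti-Hermitian matrices. At some null covector it is Hermitian and nonzero, so none of its powers vanishes there. This is incompatible with a polynomial equation in $\cal S$.
\end{proof}

\subsection{Reduction to Yang-Mills form}

Evaluating Eq.~\eqref{reduced} on constants gives $\tilde\Delta_a=t_a$. So $t_a$ is skew, $C$ is totally antisymmetric, and $\bar s_a(d\phi)=R_a\Box\phi$. Equation~\eqref{domega} becomes $d\omega_a=-(R_a\Box\phi,\Box\phi)\vol$. Since $R_a$ is skew-adjoint, the right side is the differential of a form quadratic in $\Box\phi$. An identically closed 2-form of positive degree in $\phi$ is exact, so $\omega_a\approx d\chi_a(\phi)$. By Lemma~\ref{scalar}(b) and an integration by parts, we may take $\omega_a=\frac12B_{abc}K^bK^c$ with $B$ constant. We may then take $\bar s=0$ and $\bar\beta_a=B_aK$.

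We next show that $B$ is a cocycle. By Lemma~\ref{support} and the free equations, the $A$ component of the linear part of $X_\eta$ in Eq.~\eqref{X} is closed on free solutions. It is linear in the arbitrary functions $\eta$, so it is exact by Lemma~\ref{scalar}(a). For $\eta=e_b$ this says
\[
N_{ab}K\approx df(A,K),\qquad N_{ab}=[\ad e_a,B_b]-[\ad e_b,B_a]-B_{[e_a,e_b]},
\]
with $f$ local and linear. The variation of $f$ under $\delta A=d\xi$ is closed, hence zero, so $f$ may be taken to depend only on $K$ and its derivatives. Then $N_{ab}\phi-f(d\phi)$ is closed, hence zero. Taking $\phi$ constant gives $N_{ab}=0$. As $\g$ is semisimple, the twist in Eq.~\eqref{twist} removes $B$.

We now have, for $k=3$,
\begin{equation}\label{induct}
\cL=\cL_{\rm inv}+V_k+O(k+1),
\end{equation}
where $\cL_{\rm inv}$ has the form \eqref{YM} and $V_3$ does not contain $A$. We proceed by induction on $k$. The variation of the action under the Yang-Mills transformation $\delta A=D\xi$, $\delta K=[K,\xi]$ is $\int\xi^a{\cal N}_a$, where ${\cal N}_a$ is a combination of the full field equations and their derivatives. The term $\cL_{\rm inv}$ does not contribute to it.

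If $k\ge4$, property (R) in degree $k-1$ says that the variation of $V_k$ under $\delta A=d\xi$ is $\approx d(\cdots)$. By Lemma~\ref{vertex}, a substitution makes $V_k$ independent of $A$, as it already is for $k=3$.

Let $\hat V_k$ result from replacing derivatives in $V_k$ by symmetrized covariant derivatives, and write $\cL=\cL_{\rm inv}+\hat V_k+V_{k+1}+\cdots$. Now ${\cal N}_a$ begins in degree $k$. That term is the variation of $V_k$ under $\delta K=[K,e_a]$, plus an exact term coming from $V_{k+1}$. By (R), the class of $V_k$ modulo forms $\approx d(\cdots)$ is invariant under the adjoint group. So $V_k$ differs from its average over that compact group by such a form, and a further substitution replaces it by the average. Then $\hat V_k$ is gauge invariant and can be absorbed in $\cL_{\rm inv}$, which gives Eq.~\eqref{induct} for $k+1$. The substitutions have increasing degree, so their composition is a formal series.

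Finally, let $\g$ have a $\uone$ or $\su$ ideal. It then acts nontrivially on $\R\times S^2$ by Killing vectors, and the theory \eqref{brandt} exists. Equivalences do not change the linearized action of constant $\xi$ on $K$. That action is algebraic for Eq.~\eqref{YM} but not for Eq.~\eqref{brandt}. This completes the proof of Theorem~\ref{T2}.

\section{Discussion}\label{disc}

For Lagrangians $L(x,A,dA)$ with compact gauge algebra, a nontrivial action by Killing vectors is the only obstacle to uniqueness. In its absence, the constancy of the structure constants and the Lorentz covariant form of the gauge symmetry follow from gauge invariance. All further dependence on position or on preferred directions is confined to the invariant term $W$. Positivity of the internal metric is used in both Lemmas~\ref{orbit} and \ref{growth}, where it excludes nilpotent symbols.

Anco \cite{Anco97} asked for the geometrical meaning of the vector potential in his theories. For semisimple $\g$, the answer is the same in every standard theory: $A$ differs from an ordinary connection $\hat A$ by a constant skew map applied to the covariant field $K$.

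Two questions are left open. When $\g$ does act by Killing vectors, we have shown that nonstandard theories exist but have not listed them. For higher derivatives, we have not decided uniqueness for $SU(2)$ on spacetimes that have conformal Killing tensors but no $\su$ of Killing vectors, such as Minkowski space.

\appendix

\section{Compact simple algebras acting on the wave equation}\label{appA}

We prove Lemma~\ref{orbit}. The joint eigenvalues of the matrices $\sigma_\xi$ will give a moment map for $\s$ on certain coadjoint orbits. We then find one such orbit that is too small to carry it, unless the conclusion of the lemma holds.

Let $\h\neq0$ be the Lie algebra generated by the entries of all $\sigma_\xi$ with $\xi\in\s$. It consists of homothetic vectors, so it is finite-dimensional. At any point, the value, gradient and trace-free Hessian of a local solution $\phi$ can be chosen freely. The second-order terms of Eq.~\eqref{comm} therefore show that the symmetric matrices $\sigma^\mu_\xi p_\mu$ commute when $p$ is null. The first-order terms, contracted twice with any $u\in\R^n$, give the identity in $\h$
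\begin{equation}\label{bracket}
u_iu_j[\sigma_{\xi ik},\sigma_{\eta kj}]+\big(u,([t_\xi,\sigma_\eta]-[t_\eta,\sigma_\xi]+\sigma_{[\xi,\eta]})u\big)=0 .
\end{equation}
The first bracket is that of vector fields, and those involving $t$ are matrix commutators.

For $m\in\h^*$, let $\sigma_\xi(m)$ be the real symmetric matrix obtained by applying $m$ to the entries. Let $Y$ be the union of the coadjoint orbits on which all the $\sigma_\xi(m)$ commute. It is a closed invariant cone.

A null covector $p$ at $x$ defines an element $w\mapsto p(w(x))$ of $\h^*$. Local flows of homotheties preserve null covectors, so the matrices commute near this element on its orbit. By analyticity they commute on the whole orbit. Null covectors span each cotangent space, so $Y\neq\{0\}$.

Let $d_\s$ be the least dimension of a nonzero coadjoint orbit of $\s$. It is even and positive. Since $\s$ acts faithfully by isometries on each such orbit, $d_\s=2$ only for $\su$. We claim that every nonzero orbit ${\cal O}\subset Y$ satisfies
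\begin{equation}\label{bound}
\dim{\cal O}\ge d_\s,\quad\text{with strict inequality if $\cal O$ is a cone.}
\end{equation}

The annihilator of $\cal O$ is a proper ideal of $\h$, so it cannot contain all the generators. Thus $\sigma$ is not identically zero on $\cal O$. On a suitable open subset there is a smooth orthonormal basis $u^{(k)}$ of joint eigenvectors, with eigenvalues $\Lambda^{(k)}\in\s^*$ and $\Lambda=\Lambda^{(1)}\ne0$. Put $u=u^{(1)}$. The components of $(d\sigma_\xi)u$ in this basis are
\[
d\Lambda_\xi\quad(k=1),\qquad (\Lambda_\xi-\Lambda^{(k)}_\xi)\,(u^{(k)},du)\quad(k>1).
\]
Evaluate Eq.~\eqref{bracket} at $m$ with $u=u(m)$. Its first term is the Poisson tensor of $\cal O$ applied to $(d\sigma_\xi)u$ and $(d\sigma_\eta)u$, summed over components. The components with $k>1$ contribute zero by antisymmetry. The terms involving $t$ vanish because $u$ is an eigenvector. What remains is
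\begin{equation}
\{\Lambda_\xi,\Lambda_\eta\}=-\Lambda_{[\xi,\eta]} .
\end{equation}
So the image of $d\Lambda$ contains the tangent space to the coadjoint orbit of $\Lambda$. If $\cal O$ is a cone, the image also contains the radial derivative, which is $\Lambda$ itself. That vector is not tangent to the compact orbit of $\Lambda$. This proves Eq.~\eqref{bound}.

Now choose a nonzero orbit in $Y$ whose linear span has least dimension. The span is $\q^*$ for a quotient $\q$ of $\h$, and every nonzero orbit in $Y\cap\q^*$ spans it. If $\ad w$ is nilpotent on $\q$ and $m\in Y\cap\q^*$, then the leading coefficient of the polynomial $\tau\mapsto\exp(\tau\ad^*w)m$ lies in $Y\cap\q^*$ and is fixed by $w$.

Apply this successively to a basis of the nilradical of $\q$, adapted to a full flag of ideals of the nilradical. The result is a nonzero element of $Y\cap\q^*$ fixed by the nilradical. Its whole orbit is then fixed, and so is $\q^*$. Thus the nilradical is central, which means that $\q$ is reductive.

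By Levi's theorem, $[\q,\q]$ lifts to a subalgebra of $\h$. A commutator of homothetic vectors is Killing, so this subalgebra lies in $\kil$ and has dimension at most six. It is nonzero by Eq.~\eqref{bound}. It is not $\mathfrak{so}(4)$, because a six-dimensional Killing algebra contains the isotropy algebra $\mathfrak{so}(1,2)$. Hence it is $\su$, or has an ideal $\mathfrak{sl}(2,\R)$, or is $\mathfrak{sl}(2,\mathbb C)$.

In the first case the orbits in $\q^*$ have dimension at most two, so $d_\s=2$. In the other cases take a nonzero nilpotent element $w$ of the $\mathfrak{sl}(2)$ ideal, and $m\in Y\cap\q^*$ with $(\ad^*w)^2m\ne0$. This leading coefficient lies in $Y$. Its orbit is a nilpotent orbit, which is a cone of dimension two for $\mathfrak{sl}(2,\R)$ and four for $\mathfrak{sl}(2,\mathbb C)$. Equation~\eqref{bound} excludes the former and gives $d_\s=2$ for the latter. In both surviving cases $\s\cong\su$ and $\kil$ contains $\su$. This proves Lemma~\ref{orbit}.

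\section{Cohomology of the free theory}\label{appB}

Here all forms are local, and equalities are understood modulo the free field equations unless stated otherwise. The arguments adapt standard methods of local BRST cohomology \cite{BBH,Brandt97} to a curved metric. Call a form {\it invariant} if it depends only on $x$, $K$ and derivatives of $K$. Setting $K=d\phi$ identifies these with the forms in a solution of $\Box\phi=0$ that do not contain the undifferentiated $\phi$.

\begin{lemma}\label{scalar}
{\rm(a)} Let $q\le2$. A closed $q$-form of degree $l\geq1$ in $\phi$ is exact (zero if $q=0$), except possibly when $q=2$ and $l\le2$. A closed $q$-form of positive degree in a field subject to no equation is always exact, whether or not it also contains $A$ and $K$.

{\rm(b)} Let $q\in\{1,2\}$ and $l\ge q$. An invariant $q$-form of degree $l$ that is exact as a form in $\phi$ is the differential of an invariant form, plus, when $l=q$, a constant combination of the $K^a$ or of the $K^aK^b$.

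{\rm(c)} No nonzero constant combination of the ${*K^a}$ is exact as a form in $\phi$.
\end{lemma}

\begin{proof}
(a) Polarize in the $l$ arguments and filter by the total number of derivatives. In an orthonormal frame, the leading part of $d$ is exterior multiplication by $p_1+\dots+p_l$ over the ring $\R[p_1,\dots,p_l]/(|p_1|^2,\dots,|p_l|^2)$. This is a Koszul complex over a complete intersection. It is therefore exact in form degrees below the codimension of the set $\sum p_i=0$ in the product of complex null cones \cite{Eisenbud}.

For $l\leq2$ that codimension is two. For $l\geq3$ it is three, because the fibers of $(p_1,p_2)\mapsto p_1+p_2$ have dimension one, except for the fiber over zero, which has dimension two. Induction on the number of derivatives proves the first statement.

If one argument is unconstrained, its momentum is a free polynomial variable. The three components of $\sum p_i$ then form a regular sequence whatever the other arguments are, which proves the second statement.

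(b) Let the form be $d\chi$. The derivative $\partial_b$ with respect to the undifferentiated $\phi^b$ commutes with $d$, so $\partial_b\chi$ is closed. If $q=1$, it is constant, and zero unless $l=1$, as required.

If $q=2$, part (a) gives $\partial_b\chi=df_b$. Then $\partial_cf_b-\partial_bf_c$ is constant, and zero unless $l=2$. Subtracting a constant combination of the $\phi^bd\phi^c$ from $\chi$ makes it zero. Now $f_b=\partial_bf$ for some $f$, and $\chi-df$ is invariant.

(c) Otherwise, for a single scalar, ${*d\phi}-d\chi=T(\Box\phi)$ would hold identically, with a linear differential operator $T$. Applying $d$ gives $f\vol=dT(f)$ for all functions $f$. This fails if $f$ has compact support and nonzero integral.
\end{proof}

\begin{lemma}\label{vertex}
Let $V$ be a 3-form of degree $k\geq3$ in $(A,K)$ whose variation under $\delta A=d\xi$ is exact. Up to an exact form, $V$ is invariant if $k\ge4$, and has the form \eqref{L3} if $k=3$.
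\end{lemma}

\begin{proof}
Introduce odd ghosts $\theta^a$ and a differential $\gamma$ anticommuting with $d$, with $\gamma A=-d\theta$ and $\gamma K=\gamma\theta=0$. By hypothesis $\gamma V+dV^{(2)}=0$. The ghosts obey no equation, so Lemma~\ref{scalar}(a) continues this to a $(d+\gamma)$-closed form $V+V^{(2)}+V^{(1)}+V^{(0)}$.

Over the invariant forms, the algebra is freely generated by $\tilde\theta=\theta+A$, the symmetrized derivatives $\partial_{(\mu_1}\cdots\partial_{\mu_{j-1}}A_{\mu_j)}$ with $j\geq1$, and the images of the latter under $d+\gamma$. The last two sets form contractible pairs, while $(d+\gamma)\tilde\theta=-{*K}$ is invariant. Our cocycle is therefore cohomologous to a polynomial in $\tilde\theta$ with invariant coefficients. Its part without ghosts gives, up to an exact form,
\[
V=\omega_0+A^a\omega_a+\tfrac12A^aA^b\omega_{ab}+\tfrac16A^aA^bA^c\omega_{abc}.
\]
Up to signs, the cocycle condition reads
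\[
d\omega_{abc}=0,\qquad d\omega_{ab}={*K^c}\,\omega_{abc},\qquad d\omega_a={*K^b}\,\omega_{ab}.
\]
If a coefficient contains the differential of an invariant form, integration by parts trades that term for one with fewer factors of $A$.

For $k\ge4$, the forms $\omega_{abc},\omega_{ab},\omega_a$ have degrees at least $1,2,3$. Lemma~\ref{scalar}(a) and (b) remove them in turn. For $k=3$, the $\omega_{abc}$ are constants, and they vanish by Lemma~\ref{scalar}(c). Then $\omega_{ab}$ is closed, and parts (a) and (b) reduce it to $C_{abc}K^c$.
\end{proof}

\end{document}
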